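\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\bfb}{{\bf b}_{\perp}}
\newcommand{\bfk}{{\bf k}_{\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wpsi}{\widetilde{\psi}}

\begin{document}

\title{Meson wave functions that match holographic form factors at all momentum transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a general holographic background we construct a two-body light-front
wave function whose quark and antiquark form factors both equal those of
the confined AdS currents at every $Q^2$. It is given in closed form for
two Soft-Wall models. The gravitational form factor can be matched as well
only if the lowest tensor and vector poles obey $M_T\le\frac32M_V$. This
bound is sharp and excludes the Hard-Wall model. For the Soft-Wall pion
with a common quadratic dilaton we give an explicit wave function that
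reproduces both form factors, and we derive an upper bound on $f_\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Light-front wave functions (LFWFs) connect the form factors, parton
distributions and decay constants of a hadron. Brodsky and de T\'eramond
obtained meson LFWFs by comparing the light-front and Anti-de Sitter (AdS)
expressions for the electromagnetic~\cite{BdT1,BdT2} and
gravitational~\cite{BdT3} form factors. Vega, Schmidt, Branz, Gutsche and
Lyubovitskij~\cite{Vega} applied this matching to two Soft-Wall models and
added quark masses with the prescription of Ref.~\cite{BdT4}.

Neither of their wave functions reproduces the model from which it was
extracted. In Model~1, with a quadratic dilaton $\kappa^2z^2$, the confined
current is replaced by the free one, which requires $Q^2\gg4\kappa^2$. The
$\rho$ pole is then lost, and the charge radius is infinite for massless
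quarks. In Model~2, with a logarithmic dilaton, only the quark form factor
is matched, and the pion wave function lacks the symmetry
$x\leftrightarrow1-x$ required by $G$ parity. In both models the mass
prescription also removes the power-law falloff at large $Q^2$.

Later work replaced the mass prescription by longitudinal
dynamics~\cite{CH,LiVary,dTB,Lan} or introduced a phenomenological
longitudinal factor~\cite{Deng}, but kept the map derived from the free
current. Vega and Martin Contreras~\cite{VMC} extended that map to general
backgrounds at large $Q^2$. At finite $Q^2$ their wave function depends on
the momentum of the probe. The closest exact results are the effective LFWF
of Refs.~\cite{BCdT,Report} and the parton distributions of
Ref.~\cite{HLFHS}. The latter contain an arbitrary function $w(x)$, which
has to be taken from other input~\cite{HLFHS,Wang}. Both are specific to
the quadratic dilaton, and they match the form factor of one active parton
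without constraining that of its partner.

Here we solve the two-body matching problem without the large-$Q^2$
approximation. There are three main results.
(i) In a general background there is exactly one ordered Gaussian LFWF
(defined below) that reproduces the quark and the antiquark form factors at
all $Q^2$. The two flavors may differ, and for equal flavors the solution
is symmetric.
(ii) In a model with a mass gap, no two-body LFWF of any shape can also
reproduce the gravitational form factor if $M_T>\frac32M_V$.
(iii) For the pion of Model~1, where $M_T=\sqrt2M_V$, such an LFWF exists
and can be written down.

The paper is organized as follows. Section~II contains the general
construction and its form in the two models. Section~III treats the
gravitational form factor. In Sec.~IV we obtain the pion distribution
amplitude and parton distribution, and in Sec.~V the decay constants and
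the bound on $f_\pi$. Section~VI gives our conclusions.

\section{Meson wave function with confined currents}

Let $\wpsi(x,b)$, with $b=|\bfb|$, be the normalized LFWF of a state
$q_1\bar q_2$, and let $\la\cdots\ra$ denote the average with the measure
$|\wpsi|^2dx\,d^2\bfb$. The partons lie at distances $r_1=(1-x)b$ and
$r_2=xb$ from the transverse center of momentum. The flavor form factors
and the gravitational form factor are~\cite{Soper,BdT2,BdT3}
\begin{equation}\label{LF}
F_i(Q^2)=\la J_0(Qr_i)\ra ,\qquad
A(Q^2)=\la xJ_0(Qr_1)+(1-x)J_0(Qr_2)\ra .
\end{equation}
The charge form factor is $e_1F_1+e_2F_2$. Any matching of this kind
constrains only $|\wpsi|$, and for ground states we take $\wpsi\ge0$.

In AdS the meson is a mode $\Phi(z)$ with $\int dz\,\Phi^2=1$, and
\begin{equation}\label{AdS}
F_i(Q^2)=\int dz\,\Phi^2(z)V_i(Q^2,z),\qquad
\frac1{W_i}\partial_z\big(W_i\,\partial_zV_i\big)=Q^2V_i,\qquad
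V_i(Q^2,0)=1 .
\end{equation}
The weight $W_i(z)$ contains the warp factor and the dilaton felt by the
current of flavor $i$. We assume that it is smooth and positive, and that
it behaves as a negative power of $z$ for $z\to0$. In the infrared there is
either a wall with $\partial_zV_i=0$, or $\int^\infty dz/W_i=\infty$ and
$V_i$ is the bounded solution.

The first step is to show that such a current is always a positive
superposition of Gaussians in $Q$. We drop the flavor index and consider
the diffusion $z_t$ generated by ${\cal L}=W^{-1}\partial_zW\partial_z$,
reflected at the wall if there is one. Near the origin
$\int_0dz\,W(z)\int_0^zdz'/W(z')$ converges. By Feller's boundary
criteria~\cite{IM}, this and the infrared condition imply that the
diffusion reaches $z=0$ at a finite time $T$ with probability one. By
Eq.~(\ref{AdS}), $e^{-Q^2t}V(Q^2,z_t)$ is a bounded martingale up to that
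time. Hence $V$ is the expectation value of $e^{-Q^2T}$,
\begin{equation}\label{passage}
V(Q^2,z)=\int_0^\infty d\tau\,p(\tau,z)\,e^{-Q^2\tau}.
\end{equation}
Here $p\ge0$ is the density of $T$ for a diffusion started at $z$, and it
solves $\partial_\tau p={\cal L}p$~\cite{IM}. It is strictly positive. If
it vanished at an interior point at a time $\tau_0>0$, the strong maximum
principle would make it vanish for all $z$ and all $\tau<\tau_0$. Then
$V\le e^{-Q^2\tau_0}$, which contradicts $V(Q^2,0)=1$.

It follows that $p_i(\tau)=\int dz\,\Phi^2p_i(\tau,z)$ is a positive
probability density. We define $\tau_i(w)$ by
$w=\int_{\tau_i}^\infty d\tau\,p_i(\tau)$. This function decreases strictly
from $\infty$ to $0$ on $0<w<1$, and
\begin{equation}\label{Fw}
F_i(Q^2)=\int_0^1dw\,e^{-Q^2\tau_i(w)} .
\end{equation}
This extends to any background and any mode the representation used for
the quadratic dilaton in Ref.~\cite{HLFHS}.

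In the second step we consider LFWFs that are Gaussian in the transverse
variables,
\begin{equation}\label{Gauss}
\psi(x,\bfk)=8\pi\,\ell(x)\sqrt{q(x)}\;e^{-2\ell^2(x)\bfk^2},\qquad
|\wpsi(x,b)|^2=\frac{q(x)}{4\pi\ell^2(x)}\,e^{-b^2/4\ell^2(x)} .
\end{equation}
Here $q(x)=\int d^2\bfk|\psi|^2/16\pi^3$ is the parton distribution, and
Eq.~(\ref{LF}) gives
\begin{equation}\label{FGauss}
F_1=\int_0^1dx\,q\,e^{-Q^2(1-x)^2\ell^2},\qquad
F_2=\int_0^1dx\,q\,e^{-Q^2x^2\ell^2}.
\end{equation}
We call the LFWF \emph{ordered} if $(1-x)\ell(x)$ is strictly decreasing
and $x\ell(x)$ is strictly increasing. This means that each parton moves
toward the center as its momentum fraction grows. The usual Soft-Wall
ground state, multiplied by any longitudinal factor, has
$\ell^2=1/[4\kappa^2x(1-x)]$ and is ordered. This includes both wave
functions of Ref.~\cite{Vega}.

\emph{Exactly one ordered Gaussian LFWF reproduces both form factors
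(\ref{AdS}) for all $Q^2\ge0$. In terms of the parameter $0<w<1$ it is}
\begin{equation}\label{main}
\ell=\sqrt{\tau_1(w)}+\sqrt{\tau_2(1-w)},\qquad
x=\frac{\sqrt{\tau_2(1-w)}}{\ell},\qquad
q=\frac{dw}{dx}.
\end{equation}

To verify this, note that $x/(1-x)=[\tau_2(1-w)/\tau_1(w)]^{1/2}$ increases
from $0$ to $\infty$ with positive derivative. So $w(x)$ is well defined
and $q$ is a probability density. Moreover $(1-x)^2\ell^2=\tau_1(w)$ and
$x^2\ell^2=\tau_2(1-w)$, which turns Eq.~(\ref{FGauss}) into
Eq.~(\ref{Fw}).

For uniqueness, take any ordered solution and put $w(x)=\int_0^xq$. A
Laplace transform determines its measure, so the variable $(1-x)^2\ell^2$
has density $p_1$ under $q\,dx$. Being decreasing, it exceeds its value at
$x$ with probability $w(x)$. That value is therefore $\tau_1(w(x))$. In the
same way $x^2\ell^2=\tau_2(1-w(x))$. Adding the square roots gives
Eq.~(\ref{main}).

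In probability theory this pairing of two distributions is known as the
countermonotonic coupling. For $\tau_1=\tau_2$, the replacement $w\to1-w$
sends $x\to1-x$ and leaves $\ell$ and $q$ unchanged, so the LFWF is
symmetric. The function $w(x)$, which is arbitrary when only one parton is
matched, is fixed by the form factor of the second parton.

\subsection{Model 1}

The ground state is $\Phi^2=2\kappa^2z\,e^{-\kappa^2z^2}$, and we take
$W_i=e^{-\kappa_i^2z^2}/z$~\cite{KKSS}. The lightest $q_i\bar q_i$ vector
meson has mass $2\kappa_i$, and flavor breaking enters through these
masses. After a change of variable, the integral representation of
Ref.~\cite{GR} reads
\begin{equation}
V_i=\int_0^\infty dE\,e^{-E}
\Big(1+\frac{\kappa_i^2z^2}{E}\Big)^{-Q^2/4\kappa_i^2}.
\end{equation}
In Eq.~(\ref{AdS}) the variables $\kappa^2z^2$ and $E$ are then independent
and exponentially distributed. Their ratio exceeds $y$ with probability
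$w=1/(1+y)$. Therefore
\begin{equation}\label{tau1}
\tau_i(w)=\frac1{4\kappa_i^2}
\ln\Big(1+\frac{\kappa_i^2}{\kappa^2}\,\frac{1-w}{w}\Big).
\end{equation}
Equations~(\ref{Gauss}), (\ref{main}) and (\ref{tau1}) give the LFWF for
any pair of flavors. Since $\tau_i$ decreases with $\kappa_i$, the heavier
flavor has the larger median momentum fraction.

The free current corresponds to $\kappa_i\to0$. In that limit $x=w$, $q=1$
and $\ell^2=1/[4\kappa^2x(1-x)]$, and we recover the massless LFWF of
Refs.~\cite{BdT2,Vega}.

For the pion with the confined current we have
$\kappa_i=\kappa\equiv M/2$. Then $\tau_i=-M^{-2}\ln w$ and
$F_i=M^2/(M^2+Q^2)$. With $L_1=\sqrt{-\ln w}$ and $L_2=\sqrt{-\ln(1-w)}$,
Eq.~(\ref{main}) becomes
\begin{equation}\label{pionpar}
x=\frac{L_2}{L_1+L_2},\qquad \ell=\frac{L_1+L_2}{M},\qquad
q=\frac{2M^2\ell^2x(1-x)}{\Delta},\qquad
\Delta=1+\frac{(x-w)^2}{w(1-w)},
\end{equation}
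and the wave function is
\begin{equation}\label{psi1}
\psi^{(1)}(x,\bfk)=8\pi M\ell^2\sqrt{\frac{2x(1-x)}{\Delta}}\;
e^{-2\ell^2\bfk^2}.
\end{equation}

By uniqueness, no longitudinal factor multiplying the usual Gaussian can
give these two form factors. The width $\ell(x)$ itself has to change. In
particular, the mass prescription used in Ref.~\cite{Vega} sets
$q\propto\exp[-m_1^2/\kappa^2x-m_2^2/\kappa^2(1-x)]$. Since
$Q^2(1-x)/4x+m_2^2/(1-x)\ge m_2Q$, Eq.~(\ref{FGauss}) then gives
$F_1=O(e^{-m_2Q/\kappa^2})$ instead of a power law.

\subsection{Model 2}

Model~2 of Ref.~\cite{Vega} has the same $\Phi$ and the current
\begin{equation}
V=\int_0^1dx\,2x\,J_0\Big(zQ\sqrt{\tfrac{1-x}{x}}\Big)
=\frac{z^2Q^2}{2}K_2(zQ)
=\int_0^\infty dE\,E\,e^{-E}\,e^{-Q^2z^2/4E},
\end{equation}
which solves Eq.~(\ref{AdS}) with $W=z^{-3}$. Now $\kappa^2z^2/E$ exceeds
$y$ with probability $(1+y)^{-2}$, so $\tau(w)=(w^{-1/2}-1)/4\kappa^2$. The
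wave function is Eq.~(\ref{Gauss}) with $q=dw/dx$ and
\begin{equation}\label{psi2}
2\kappa(1-x)\ell=\sqrt{w^{-1/2}-1},\qquad
2\kappa\,x\ell=\sqrt{(1-w)^{-1/2}-1}.
\end{equation}
It is symmetric, and both partons have the AdS form factor. The asymmetry
found in Ref.~\cite{Vega} thus comes from the matching procedure and is not
required by the model.

\subsection{Non-Gaussian wave functions}

Outside the class (\ref{Gauss}) there are further solutions, which we need
in Sec.~III. We generate them with the Abel transform, which is familiar
from the relation between three-dimensional and transverse
densities~\cite{PP}. For a kernel $G(R,S)\ge0$ define
\begin{equation}\label{lift}
|\wpsi(x,b)|^2=\frac1{4\pi}\int_{-\infty}^\infty db_3\,
G\big((1-x)B,\,xB\big),\qquad B=\sqrt{b^2+b_3^2},
\end{equation}
where $b_3$ is an auxiliary variable. We insert this in Eq.~(\ref{LF}) and
average over the directions of $(\bfb,b_3)$. With $R=(1-x)B$, $S=xB$ and
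$dR\,dS=B\,dB\,dx$ we get
\begin{equation}\label{Flift}
F_1=\int dR\,dS\,(R+S)\,G\,j_0(QR),\qquad
A=\int dR\,dS\,G\,\big[S\,j_0(QR)+R\,j_0(QS)\big],
\end{equation}
where $j_0(y)=\sin y/y$. For $F_2$, replace $j_0(QR)$ by $j_0(QS)$ in
$F_1$.

Every Gaussian in Eq.~(\ref{Fw}) has a positive three-dimensional Fourier
transform. Hence $F_i=\int dR\,P_i(R)j_0(QR)$ with $P_i\ge0$, and
$G=P_1(R)P_2(S)/(R+S)$ reproduces $F_1$ and $F_2$ in any background. For
monopoles $F_i=M_i^2/(M_i^2+Q^2)$ one has $P_i=M_i^2Re^{-M_iR}$. The
substitution $b_3=b\sinh\theta$ then gives
\begin{equation}\label{Bessel}
|\wpsi(x,b)|^2=\frac{M_1^2M_2^2}{4\pi}\,x(1-x)\,b^2
\big[K_0(\bar Mb)+K_2(\bar Mb)\big],\qquad \bar M=(1-x)M_1+xM_2 .
\end{equation}

\section{Gravitational form factor}

In AdS one has $A=\int dz\,\Phi^2H$, where $H(Q^2,z)$ is the graviton
bulk-to-boundary propagator. With free propagators the same LFWF reproduces
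$F$ and $A$~\cite{BdT3}. We now ask whether this remains possible when the
propagators are confined.

\subsection{A necessary condition}

\emph{Consider any two-body LFWF with $F_2=O(1/Q^2)$ at large $Q^2$.
Suppose that the singularity of $F_1$ nearest to the origin is at
$Q^2=-M_V^2<0$, and that $A$ is analytic for $|Q^2|<M_T^2$. Then}
\begin{equation}\label{bound}
M_T\le\tfrac32M_V .
\end{equation}
The physical reason is that a distant quark which carries charge but almost
no momentum forces its partner to sit very near the center, and $F_2$
limits the probability of finding the partner there.

For the proof we use a standard property of positive measures. The Fourier
transform of a finite, rotationally symmetric positive measure is analytic
for $|Q|<M$ if and only if $e^{mr}$ is integrable for every
$m<M$~\cite{Lukacs}. So all moments of $r_1$ are finite, and
$\la xe^{mr_1}\ra<\infty$ for $m<M_T$. Next, for large $s$,
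\begin{equation}
\la e^{-sr_2^2}\ra=\frac1{4s}\int_0^\infty dQ^2\,e^{-Q^2/4s}F_2(Q^2)
=O\Big(\frac{\ln s}{s}\Big).
\end{equation}
Integrating with the weight $s^{\nu/2-1}$ shows that
$\la r_2^{-\nu}\ra<\infty$ for $0<\nu<2$. Since $1/x=1+r_1/r_2$, H\"older's
inequality gives $\la x^{-\nu}\ra<\infty$ in the same range. A second use
of that inequality gives
\begin{equation}\label{Holder}
\la e^{\theta mr_1}\ra\le
\la xe^{mr_1}\ra^{\theta}\,
\big\la x^{-\theta/(1-\theta)}\big\ra^{1-\theta}.
\end{equation}
The right side is finite for $m<M_T$ and $0<\theta<2/3$. Thus $F_1$ is
analytic for $|Q|<2M_T/3$, which proves Eq.~(\ref{bound}).

The constant $3/2$ cannot be lowered. In Eq.~(\ref{lift}) let $R$ have
density $P=Re^{-R}$, and fix $S$ by $\int_0^SP=\int_R^\infty P$. Along this
curve $x$ is strictly monotonic, so the projection is an integrable
function $|\wpsi|^2$. It has $F_1=F_2=1/(1+Q^2)$. At large $R$ one finds
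$x\sim e^{-R/2}$ up to powers of $R$, and hence $M_T=3/2$.

Table~\ref{tab1} applies the condition to three standard cases, all with
$F_1=F_2$. In the Hard-Wall model the poles of $V$ and $H$ are given by the
zeros of $J_0$ and $J_1$, respectively~\cite{GR2,AC1}. The first pole of
$V$ is always present in $F$, because its residue is proportional to
$\int dz\,\Phi^2zJ_1(M_Vz)>0$. Also, $\Phi^2=O(z)$ implies $F=O(1/Q^2)$. No
such Hard-Wall mode therefore has a two-body LFWF that matches both
confined propagators. The same holds for the Soft-Wall ground state if the
graviton feels twice the dilaton felt by the current.

\begin{table}[h]
\caption{Lowest vector and tensor poles. Here $z_0$ is the position of the
wall, $a=Q^2/4\kappa^2$, and $U$ is the Tricomi function. The last column
states whether a two-body LFWF can reproduce both $F$ and $A$ for the
ground state.}\label{tab1}
\begin{tabular}{|l|c|c|c|c|}
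\hline
Model & $M_V$ & $M_T$ & $M_T/M_V$ & LFWF \\
\hline
Hard Wall~\cite{AC1} & $2.405/z_0$ & $3.832/z_0$ & $1.59$ & no \\
Soft Wall, $H=\Gamma(2+\frac a2)U(\frac a2,-1,2\kappa^2z^2)$~\cite{AC2,LiVary2}
 & $2\kappa$ & $4\kappa$ & $2$ & no \\
Soft Wall, $H=\Gamma(2+a)U(a,-1,\kappa^2z^2)$~\cite{AC1}
 & $2\kappa$ & $2\sqrt2\,\kappa$ & $\sqrt2$ & yes (Sec.~III\,B) \\
\hline
\end{tabular}
\end{table}

\subsection{Solution in Model 1}

With a common dilaton,
$H=\int_0^\infty dE\,Ee^{-E}(1+\kappa^2z^2/E)^{-a}$. The argument of
Sec.~II then gives $A=\int_0^1dw\,w^{a/2}$, so the form factors to be
matched are
\begin{equation}\label{target}
F_1=F_2=\frac{M^2}{M^2+Q^2},\qquad A=\frac{2M^2}{2M^2+Q^2}.
\end{equation}
No Gaussian LFWF can do this. For a Gaussian we may replace $mr_1$ by
$m^2(1-x)^2\ell^2$ in Eq.~(\ref{Holder}), which gives
$M_T^2\le\frac32M_V^2$. We therefore use Eq.~(\ref{lift}).

Set $M=1$, $\lambda=\sqrt2$, $\epsilon=\lambda-1$, and
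\begin{equation}
\mu(R)=e^{-R}-e^{-\lambda R},\qquad \sigma(R)=\frac{R}{e^{\epsilon R}-1}.
\end{equation}
It is enough to find a symmetric $G\ge0$ with
\begin{equation}\label{rows}
\int dS\,G(R,S)=\mu(R),\qquad
\int dS\,S\,G(R,S)=\mu(R)\sigma(R)=Re^{-\lambda R}.
\end{equation}
Indeed, Eq.~(\ref{Flift}) then gives $F_i=\int dR\,Re^{-R}j_0(QR)$ and
$A=2\int dR\,Re^{-\lambda R}j_0(QR)$, which is Eq.~(\ref{target}).

The function $\sigma$ is decreasing and has the fixed point
$c=\ln2/\epsilon=1.673405$. Hence
\begin{equation}
D(R)=\mu(R)[\sigma(R)-c]=(R+c)e^{-\lambda R}-ce^{-R}
\end{equation}
is positive for $R<c$ and negative for $R>c$. We need the integrals
$N_k(y)=-\int_y^\infty dS\,(S-c)^kD(S)$ for $k=0,1$:
\begin{equation}\label{Nk}
N_0=ce^{-y}-e^{-\lambda y}\Big(\frac{y+c}{\lambda}+\frac12\Big),\qquad
N_1=ce^{-y}(y-c+1)-e^{-\lambda y}\Big(\frac{y^2-c^2+1}{\lambda}+y\Big).
\end{equation}
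Their values are listed in Table~\ref{tab2}. We also use
$\sigma(5)=0.72116$ and
$d\equiv\int_0^cdR\,(c-R)D=N_1(0)-N_1(c)=0.055472$.

\begin{table}[h]
\caption{Values of the elementary functions in Eq.~(\ref{Nk}).}\label{tab2}
\begin{tabular}{|c|c|c|c|}
\hline
$y$ & $0$ & $c$ & $5$ \\
\hline
$N_0(y)$ & $-0.009871$ & $0.045050$ & $0.006843$ \\
$N_1(y)$ & $0.146114$ & $0.090642$ & $0.030604$ \\
\hline
\end{tabular}
\end{table}

First we pair distant partons with partners near the center by defining
\begin{equation}
t(R,S)=
\begin{cases}
D(R)\,|D(S)|/d, & R<c<S\le5,\\[2pt]
\frac{81}{64}\,\mu(S)R^2/\sigma^3(S), & S>5,\ \ R<\frac43\sigma(S),\\[2pt]
0, & \text{otherwise}.
\end{cases}
\end{equation}
Since $\frac43\sigma(5)<c$, the support of $t$ lies in $R<c<S$. Direct
integration gives $\int dR\,(R-c)\,t=D(S)$ for all $S>c$, and
$\int dR\,t=\mu(S)$ for $S>5$. Next we define, for $R<c$,
\begin{equation}\label{beta}
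\beta(R)=\int dS\,(S-c)\,t(R,S)-D(R)
=\eta D(R)+\int_5^\infty dS\,(S-c)\,t(R,S),
\end{equation}
and $\beta=0$ for $R>c$. Here $\eta=[N_1(c)-N_1(5)]/d-1=0.0823$, so
$\beta\ge0$. Its integrals are
\begin{equation}\label{betaint}
n\equiv\int dR\,(c-R)\beta=N_1(c)-d=0.03517,\qquad
\int dR\,\beta=\eta\int_0^cD+\int_5^\infty(S-c)\mu=0.03125<\tfrac89n ,
\end{equation}
where $\int_0^cD=0.054921$ and $\int_5^\infty(S-c)\mu=0.026730$. The
required kernel is
\begin{gather}
G(R,S)=G_0(R,S)+\frac{h(R)h(S)}{\int h},\label{Gfinal}\\
G_0(R,S)=t(R,S)+t(S,R)+\frac{\beta(R)\beta(S)}{n},\qquad
h(R)=\mu(R)-\int dS\,G_0(R,S).\nonumber
\end{gather}

The kernel is symmetric, and the first condition in Eq.~(\ref{rows}) holds
by the definition of $h$. The properties of $t$ and the definition of
$\beta$ give $\int dS\,(S-c)G_0(R,S)=D(R)$ on both sides of $R=c$.
Consequently
\begin{equation}
\int dR\,(R-c)h=\int dR\,\big[(R-c)\mu-D\big]
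=\int dR\,R\big(e^{-R}-2e^{-\lambda R}\big)=0 .
\end{equation}
So $\int dS\,(S-c)G=D$, which is the second condition.

It remains to prove that $h\ge0$. For $R>5$ we have $h=0$. For $c<R\le5$,
\begin{equation}
h=\mu\Big[1-(c-\sigma)\,\frac1d\int_0^cD\Big]>0,
\end{equation}
because $c-\sigma(5)<1$ and $\int_0^cD<d$. For $R<c$, we use
Eqs.~(\ref{beta}) and (\ref{betaint}) together with
$[N_0(c)-N_0(5)]/d+\frac89\eta<0.762$. They give
\begin{equation}\label{hleft}
h\ge\mu-0.762\,D-X,\qquad
X(R)=\int_5^\infty dS\,u(S)\,t(R,S),\qquad u(S)=1+\tfrac89(S-c).
\end{equation}
Expanding $e^{\epsilon R}$ to second order, we bound the first two terms by
\begin{equation}\label{supply}
\mu-0.762\,D=e^{-\lambda R}\big[(1+0.762c)(e^{\epsilon R}-1)-0.762R\big]
\ge Re^{-\lambda R}(0.180+0.195R)\ge R\,(0.180-0.1R).
\end{equation}
The last step holds because $e^y\ge0.6+2y$, so that the slope of
$e^{-\lambda R}(0.180+0.195R)$ is at least $-0.1$.

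The function $X$ vanishes for $R\ge\frac43\sigma(5)$, and there
Eq.~(\ref{supply}) suffices. For smaller $R$ we take $\sigma$ as the
integration variable. Using $\epsilon(1+\lambda)=1$, we find
\begin{equation}
X=\frac{81}{64}R^2\int_{3R/4}^{\sigma(5)}d\sigma\,C\,\sigma^{\lambda-3},
\qquad
C=\frac{\mu u}{|\sigma'|\sigma^\lambda}
=\frac{(1-e^{-\epsilon S})^{2+\lambda}\,u}{S^{1+\lambda}}\times
\frac1{|\sigma'/\sigma|}.
\end{equation}
Both factors of $C$ decrease for $S\ge5$. For the first, the logarithmic
derivative with respect to $\ln S$ is
$\lambda\sigma+Su'/u-1-\lambda\le1.02+1.13-2.41<0$. For the second,
$|\sigma'/\sigma|=\epsilon/(1-e^{-\epsilon S})-1/S$ has derivative
$S^{-2}-\epsilon^2/[4\sinh^2(\epsilon S/2)]>0$. Thus
$C\le C(5)=0.1873<0.188$, and
\begin{equation}\label{demand}
X\le R\,(0.481R^{\epsilon}-0.491R)\le R\,(0.179-0.111R).
\end{equation}
In the last step we bounded the concave function $R^\epsilon$ by its
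tangent at $R=1/3$, which gives $R^\epsilon\le0.3717+0.7884R$.
Equations~(\ref{hleft}), (\ref{supply}) and (\ref{demand}) show that $h>0$
for $0<R<c$.

\emph{Equations~(\ref{lift}) and (\ref{Gfinal}) therefore define a
normalized LFWF, symmetric under $x\leftrightarrow1-x$, that reproduces both
form factors (\ref{target}) at every $Q^2$.} The kernel is bounded and
decays exponentially, and it has finitely many jumps on each ray of fixed
$x$. So $\wpsi$ is bounded and continuous for $0<x<1$. It is positive at
$b=0$, and hence the decay constant is finite and nonzero.

\section{Example I: The Pion}

\subsection{Fixing the parameters}

In Model~1 the only scale is $M$, which we identify with $m_\rho=775$~MeV.
The wave functions (\ref{psi1}), (\ref{Bessel}) with $M_i=M$, and
(\ref{Gfinal}) all give the charge radius $\sqrt6/M=0.62$~fm, to be
compared with the measured $0.659(4)$~fm~\cite{PDG}. They also give the
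$\rho$ pole and the $1/Q^2$ falloff.

Following Ref.~\cite{Vega}, we allow for a valence probability
$P_{q\bar q}\le1$ by multiplying the normalized LFWF by
$\sqrt{P_{q\bar q}}$ in decay amplitudes.

\subsection{Distribution amplitude}

The distribution amplitude is
\begin{equation}
\phi(x)=\sqrt{P_{q\bar q}}\int\frac{d^2\bfk}{16\pi^3}\,\psi(x,\bfk)
=\sqrt{\frac{P_{q\bar q}}{4\pi}}\;\wpsi(x,0).
\end{equation}
For the Gaussian solution (\ref{psi1}) it is
\begin{equation}\label{DA}
\phi(x)=\sqrt{P_{q\bar q}}\;\frac{M}{4\pi}\sqrt{\frac{2x(1-x)}{\Delta}} .
\end{equation}
The solution (\ref{Bessel}) gives the same expression with $\Delta=1$. In
Eq.~(\ref{pionpar}), $\Delta$ equals $1$ at $x=1/2$ and tends to $1$ at both
end points. At these points Eq.~(\ref{DA}) is $\sqrt2$ times the
free-current amplitude
$\sqrt{P_{q\bar q}}\,\kappa\sqrt{x(1-x)}/2\pi$ of Refs.~\cite{BdT2,Vega}.

In Model~2, all odd moments of $\xi=1-2x$ vanish for the wave function
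(\ref{psi2}). Ref.~\cite{Vega} found $|\la\xi\ra|$ between $0.10$ and
$0.14$ in the same model.

\subsection{Parton distributions}

The parton distribution of the Gaussian solution is given in
Eq.~(\ref{pionpar}) and contains no parameter. It equals $2\ln2$ at
$x=1/2$ and behaves as $4(1-x)\ln[1/(1-x)]$ for $x\to1$. The solution
(\ref{Bessel}) gives
\begin{equation}
q(x)=\frac{6M_1^2M_2^2\,x(1-x)}{\bar M^4},
\end{equation}
which is $6x(1-x)$ for the pion. Both distributions vanish at the end
points without a quark-mass factor, whereas the free current gives $q=1$.

\section{Example II: Decay Constants}

The decay constant is $f=2\sqrt6\int_0^1dx\,\phi(x)$. For the wave function
(\ref{Bessel}) we use
$\int_0^1dx\,\sqrt{x(1-x)}/\bar M=\frac\pi2(\sqrt{M_1}+\sqrt{M_2})^{-2}$
and obtain
\begin{equation}
f=\sqrt{P_{q\bar q}}\;\frac{\sqrt3}{2}\,
\frac{M_1M_2}{(\sqrt{M_1}+\sqrt{M_2})^2}.
\end{equation}
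This gives $f_\pi=168\sqrt{P_{q\bar q}}$~MeV. For the kaon we take
monopoles with $M_1=m_\rho$ and $M_2=m_\phi$, and the same $P_{q\bar q}$.
Then $f_K/f_\pi=1.14$ with no adjusted parameter, while the empirical
ratio is $1.19$~\cite{PDG}.

When the gravitational form factor is matched too, the decay constant is
bounded independently of any ansatz. Let $\wpsi$ be any symmetric LFWF that
is continuous at $b=0$ and reproduces Eq.~(\ref{target}). The
two-dimensional Fourier transform of $F_1-A/2=\la(1-x)J_0(Qr_1)\ra$ is
\begin{equation}
\int_0^1\frac{dx}{1-x}\,\Big|\wpsi\Big(x,\frac r{1-x}\Big)\Big|^2
=\frac{M^2}{2\pi}\big[K_0(Mr)-K_0(\sqrt2Mr)\big].
\end{equation}
The right side tends to $M^2\ln2/4\pi$ as $r\to0$. Fatou's lemma and the
symmetry in $x$ then give
\begin{equation}
\int_0^1dx\,\frac{|\wpsi(x,0)|^2}{x(1-x)}\le\frac{M^2\ln2}{2\pi}.
\end{equation}
We insert the Gegenbauer expansion
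$\phi=(f_\pi/2\sqrt6)\,6x(1-x)\sum_ka_kC_k^{3/2}(2x-1)$, with $a_0=1$.
Orthogonality gives
\begin{equation}\label{fbound}
f_\pi^2\Big[1+\sum_{k\ge2}\frac{3(k+1)(k+2)}{2(2k+3)}\,a_k^2\Big]
\le P_{q\bar q}\,\frac{\ln2}{2\pi^2}\,M^2 .
\end{equation}
For $M=m_\rho$ this means $f_\pi\le145$~MeV. The empirical value
$f_\pi=130.2$~MeV~\cite{PDG} satisfies the bound, and it then implies
$|a_2|\le0.31$ and $P_{q\bar q}\ge0.80$. The values
$P_{q\bar q}=0.2$--$0.3$ obtained in Ref.~\cite{Vega} are therefore
incompatible with a valence component that has both Soft-Wall form factors
at this scale.

\section{Conclusions}

We have shown that matching a two-body LFWF to AdS form factors requires
neither large $Q^2$ nor an asymmetric wave function. Equation~(\ref{main})
solves the problem for a general background and for unequal flavors. It is
the only ordered Gaussian solution, and it reduces to the Brodsky--de
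T\'eramond wave function for the Soft-Wall ground state with a free
current.

The gravitational form factor separates the models. A two-body description
of both form factors requires $M_T\le\frac32M_V$, so the Hard-Wall model
and the Soft-Wall model with a doubled graviton dilaton need additional
Fock components. With a common quadratic dilaton a two-body pion LFWF
exists, and every symmetric solution continuous at $b=0$ obeys
Eq.~(\ref{fbound}).

These wave functions describe effective constituents, into which the
dressing of the current has been absorbed. They come from form factors, and
we have not derived them from a light-front Hamiltonian. The solution
(\ref{Gfinal}) is not smooth, and we do not claim that it is unique. It
remains open which other backgrounds obeying Eq.~(\ref{bound}) admit a
simultaneous solution.

\end{document}
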